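# Cubic Dirac operators without Weyl vectors, and Kostant multiplets for Kac–Moody superalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schmidt and Wernli construct the relative cubic Dirac operator of a graded quadratic pair $(\mathfrak g,\mathfrak l)$ of color Lie algebras when the Kac–Peterson classes of both algebras vanish. They compute its kernel for $\widehat{\mathfrak{osp}}(1|2n)$. We show that neither hypothesis is necessary and identify the exact obstruction. We then prove complete reducibility, a Dirac inequality and Kostant's kernel formula for integrable highest weight modules over every symmetrizable Kac–Moody superalgebra without isotropic simple roots, including indefinite types. The proof also covers Borcherds superalgebras. We characterize the equal-rank subalgebras for which the inequality holds.

## 1. Introduction

### Known results

Kostant [Ko] showed that, for an equal-rank pair of reductive Lie algebras, the kernel of the cubic Dirac operator on $L(\Lambda)\otimes S$ is a multiplicity-free sum indexed by Weyl group elements. Landweber [La] and Kac, Möseneder Frajria and Papi [KMP1] extended this to affine Lie algebras. Meinrenken [Me] extended it to suitable subalgebras of symmetrizable Kac–Moody algebras. In these cases $L(\Lambda)\otimes S$ is unitary and integrable.

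For finite-dimensional superalgebras see [HP, NSS], and for the affine Dirac field of a superalgebra see [KMP2]. For general graded superalgebras and color Lie algebras, the best results I know are those of Schmidt and Wernli [SW].

- They construct an $\mathfrak l$-invariant Dirac operator with a square formula, provided the Kac–Peterson classes of both $\mathfrak g$ and $\mathfrak l$ vanish [SW, §3.5].
- For $\mathfrak g=\widehat{\mathfrak{osp}}(1|2n)$, $\mathfrak l=\mathfrak g_{\bar0}$ and $L(\Lambda)$ integrable, they show that the kernel is a sum of two explicit simple modules [SW, §4.4]. The proof uses the known decomposition of the oscillator module and the Kac–Wakimoto theory of admissible weights.
- They explain why the unitarity argument for a Dirac inequality is unavailable for affine superalgebras [SW, §4.5].

### New results

**Theorem A** (§2) treats every graded quadratic color pair, with an arbitrary central twist $\omega$ of the enveloping algebra. The exact obstruction to invariance is a class in $H^1(\mathfrak l,\mathfrak l^\perp)$, and a square formula holds whenever it vanishes. For $\omega=0$ it vanishes for all $\mathfrak l$ as soon as the Kac–Peterson class of $\mathfrak g$ does. For arbitrary $\mathfrak g$ it vanishes along a whole line of twists. This matters in the main application, because the Kac–Peterson class of $\mathfrak g_{\bar0}$ is nonzero for most untwisted affine superalgebras (§3).

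**Theorem B** (§4) decomposes $L(\Lambda)\otimes S$ completely and proves a Dirac inequality. In particular, for any symmetrizable Kac–Moody superalgebra without isotropic simple roots and any integrable $L(\Lambda)$,
$$\ker D_{\mathfrak g,\mathfrak g_{\bar0}}\cong\bigoplus_{w\in W_\tau}L_{\mathfrak g_{\bar0}}\bigl(w(\Lambda+\rho)\bigr).$$
Here $W_\tau$ is generated by the reflections in the odd simple roots, and simple modules are labelled by their $\rho$-shifted highest weights. The kernel theorem of [SW] is one case with $|W_\tau|=2$.

Affine superalgebras with isotropic real roots, such as $\widehat{\mathfrak{sl}}(2|1)$, are outside Theorem B. For them we obtain the operator, its square and the nonvanishing of Dirac cohomology, but not the kernel.

### Methods

Theorem A adapts the difference construction of Kazama–Suzuki, as used in [La, Me, SW]. Absorbing the anomaly into a level goes back to Kac–Todorov.

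For Theorem B we move the polarization of $S$ across one wall at a time and show that the lattice of submodules is unchanged. At an odd wall we use localization, in the manner of Enright, Deodhar and Mathieu [Ma] and of Arkhipov's twisting functors. Gorelik and Serganova [GS] use the related Enright functor for Kac–Moody superalgebras. The norm estimates adapt those in the character formulas of Kac and Borcherds [K2, Bo].

## 2. The operator and its exact obstruction

### Conventions

Fix an abelian group $\Gamma$ with a commutation factor $\varepsilon$. A *quadratic algebra* is a complex $\mathbb Z\times\Gamma$-graded color Lie algebra $\mathfrak a$ with finite-dimensional $\mathbb Z$-components $\mathfrak a_n$ and a nondegenerate invariant $\varepsilon$-symmetric form $B$ of degree $(0,0)$. We write $\deg$ for the $\mathbb Z$-degree. Homogeneous dual bases are normalized by $B(x_a,x^b)=\delta_{ab}$.

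A *level* is a 2-cocycle $\omega$ of degree $(0,0)$. Levels correspond to skew derivations $T$ of degree $(0,0)$ by $\omega(x,y)=B(Tx,y)$.

The algebra $U_\omega(\mathfrak a)\otimes\mathrm{Cl}(\mathfrak a)$ has generators $u_x$ of Clifford parity $p=0$ and $\psi_x$ of Clifford parity $p=1$, with relations
$$[u_x,u_y]=u_{[x,y]}+\omega(x,y),\qquad[\psi_x,\psi_y]=2B(x,y),\qquad[u_x,\psi_y]=0.$$
Here $[a,b]=ab-(-1)^{p(a)p(b)}\varepsilon(a,b)ba$, and "commute" refers to this bracket. The setting of [SW] is $\omega=0$.

A monomial is *normally ordered* if its factors appear in increasing $\mathbb Z$-degree, with the Clifford factors of degree zero antisymmetrized. A *series* is a possibly infinite sum of such monomials of fixed degree and bounded length. Series multiply as in the completions of [Me, SW]. They act on *smooth* modules, in which each vector is killed by $u_x$ and $\psi_x$ for $\deg x\gg0$. All identities below are identities of operators on smooth modules.

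We use two standard facts about Clifford algebras [SW, §§2.2–2.3].

**(F1)** Bracketing with $\psi_x$ acts on normally ordered monomials by contraction. Hence a series commuting with all $\psi_x$ equals its part of Clifford degree $0$. Also, iterated brackets with the $\psi_x$ identify Clifford series of pure Clifford degree $k$ with homogeneous $\varepsilon$-alternating $k$-linear forms.

**(F2)** For a homogeneous skew operator $T$, let $\sigma(T)$ be the quadratic Clifford series with $[\sigma(T),\psi_x]=\psi_{Tx}$. Then $[\sigma(T),\sigma(T')]=\sigma([T,T'])+\kappa(T,T')$, where
$$\kappa(T,T')=\tfrac12\operatorname{tr}_\varepsilon(T\pi_-T'\pi_+)-\tfrac12\varepsilon(T,T')\operatorname{tr}_\varepsilon(T'\pi_-T\pi_+)$$
and $\pi_+,\pi_-$ project onto degrees $>0$ and $\le0$.

The *Kac–Peterson cocycle* is $\kappa_{\mathfrak a}(x,y)=\kappa(\operatorname{ad}x,\operatorname{ad}y)$. Define a skew derivation $\delta$ by
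$$B(\delta x,y)=\omega(x,y)+\kappa_{\mathfrak a}(x,y).$$
Let $\phi_{\mathfrak a}$ be the cubic Clifford series with $[[[\phi_{\mathfrak a},\psi_x],\psi_y],\psi_z]=4B([x,y],z)$. Put
$$J_x=u_x+\sigma(\operatorname{ad}x),\qquad D_{\mathfrak a}=\sum_a u_{x^a}\psi_{x_a}+\phi_{\mathfrak a},$$
$$\Omega_{\mathfrak a}=\sum_{\deg x_a=0}u_{x^a}u_{x_a}+2\sum_{\deg x_a>0}u_{x^a}u_{x_a}.$$

Let $c_{\mathfrak a}$ be the scalar part of $\phi_{\mathfrak a}^2$. Every monomial of $\phi_{\mathfrak a}-\phi_{\mathfrak a_0}$ begins with a factor of negative degree and ends with one of positive degree. Thus $c_{\mathfrak a}=c_{\mathfrak a_0}$ is the usual finite-dimensional constant. It is zero if $\mathfrak a_0$ is abelian.

The following lemma is in [Me, SW] for $\omega=0$.

**Lemma 1.** At every level,
$$[D_{\mathfrak a},\psi_x]=2J_x,\qquad[J_x,D_{\mathfrak a}]=\psi_{\delta x},\qquad D_{\mathfrak a}^2=\Omega_{\mathfrak a}-2\sigma(\delta)+c_{\mathfrak a}.$$
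If $\delta=\operatorname{ad}h$ with $h$ of degree $(0,0)$, then $\Omega_{\mathfrak a}+2u_h$ commutes with all $u_x$.

*Proof.* Write $D=D_{\mathfrak a}=A+\phi$. By (F1), $[\phi,\psi_x]=2\sigma(\operatorname{ad}x)$. Since $[A,\psi_x]=2u_x$, the first identity follows.

By (F2), $[J_x,J_y]=J_{[x,y]}+B(\delta x,y)$. The Jacobi identity gives
$$[[J_x,D],\psi_y]=2[J_x,J_y]-2J_{[x,y]}=[\psi_{\delta x},\psi_y].$$
So the odd series $[J_x,D]-\psi_{\delta x}$ commutes with all $\psi_y$, and it vanishes by (F1).

Next, $[D^2,\psi_x]=2[D,J_x]=-2\psi_{\delta x}$. By (F1), $D^2+2\sigma(\delta)$ equals the part of $D^2$ of Clifford degree $0$. We compute this part term by term.

- The tensor $\sum x^a\otimes x_a$ is $\varepsilon$-symmetric, so $A^2=\sum u_{x^a}\psi_{x_a}\psi_{x^b}u_{x_b}$. The scalar part of $\psi_{x_a}\psi_{x^b}$ is $2\delta_{ab}$, $\delta_{ab}$ or $0$ according as $\deg x_a$ is positive, zero or negative. So $A^2$ contributes $\Omega_{\mathfrak a}$.
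- The term $[A,\phi]=2\sum u_{x^a}\sigma(\operatorname{ad}x_a)$ contributes nothing.
- The term $\phi^2$ contributes $c_{\mathfrak a}$.

Finally, let $\delta=\operatorname{ad}h$. Then $\Omega_{\mathfrak a}+2u_h=D^2+2J_h-c_{\mathfrak a}$. This commutes with $J_x$, because $[J_x,D^2]=2J_{\delta x}$ and $[J_x,J_h]=-J_{\delta x}$. It also commutes with $\sigma(\operatorname{ad}x)$, hence with $u_x$. ∎

### The relative operator

Let $\mathfrak g$ be a quadratic algebra with level $\omega$ and associated derivation $\delta$. Let $\mathfrak l$ be a graded subalgebra on which $B$ is nondegenerate. Put $\mathfrak s=\mathfrak l^\perp$, and let $p_{\mathfrak l},p_{\mathfrak s}$ be the orthogonal projections. Let $\phi_{\mathfrak s}$ be the cubic series on $\mathfrak s$ given by restricting the form $4B([x,y],z)$.

For $x\in\mathfrak l$, and for $v\in\mathfrak s$ of degree $(0,0)$, define
$$j_x=u_x+\sigma(\operatorname{ad}x|_{\mathfrak s}),\qquad\theta(x)=p_{\mathfrak s}\delta x,\qquad D_v=\sum_{x_a\in\mathfrak s}u_{x^a}\psi_{x_a}+\phi_{\mathfrak s}+\psi_v.$$
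By (F2), $j$ is a projective representation:
$$[j_x,j_y]=j_{[x,y]}+\omega'(x,y),\qquad\omega'=(\omega+\kappa_{\mathfrak g})|_{\mathfrak l}-\kappa_{\mathfrak l}.\tag{1}$$
Write $j(\Omega_{\mathfrak l})$ for $\Omega_{\mathfrak l}$ with each $u_x$ replaced by $j_x$.

**Theorem A.** On every nonzero smooth $U_\omega(\mathfrak g)\otimes\mathrm{Cl}(\mathfrak s)$-module the following hold.

1. The map $\theta:\mathfrak l\to\mathfrak s$ is a 1-cocycle, and $[j_x,D_v]=\psi_{\theta(x)+[x,v]}$. Thus some $D_v$ commutes with $j(\mathfrak l)$ if and only if $[\theta]=0$ in $H^1(\mathfrak l,\mathfrak s)$.
2. For such $v$, the derivation $\delta_v=\delta-\operatorname{ad}v$ preserves $\mathfrak l$ and $\mathfrak s$, and
$$D_v^2=\Omega_{\mathfrak g}+2u_v-j(\Omega_{\mathfrak l})-2\sigma(\delta_v|_{\mathfrak s})+B(v,v)+c_{\mathfrak g}-c_{\mathfrak l}.$$
3. If $\omega+\kappa_{\mathfrak g}$ is a coboundary, then $[\theta]=0$ for every $\mathfrak l$. For arbitrary $\mathfrak g$ and $\mathfrak l$, one has $\theta=0$ at each level
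$$\omega_t(x,y)=t\deg(x)B(x,y)-\kappa_{\mathfrak g}(x,y),\qquad t\in\mathbb C.$$

*Proof.* Tensoring with a nonzero smooth $\mathrm{Cl}(\mathfrak l)$-module, we may assume that all of $\mathrm{Cl}(\mathfrak g)$ acts. By (1), the operators $j_x,\psi_x$ for $x\in\mathfrak l$ define a smooth action of $U_{\omega'}(\mathfrak l)\otimes\mathrm{Cl}(\mathfrak l)$. Apply Lemma 1 to this action, and let $D_{\mathfrak l}$ be its Dirac operator. Its operators $J_x$ coincide with those of $\mathfrak g$, and its derivation is $p_{\mathfrak l}\delta|_{\mathfrak l}$.

The difference $D_{\mathfrak g}-D_{\mathfrak l}-D_0$ is the cubic Clifford series
$$\phi_{\mathfrak g}-\phi_{\mathfrak l}-\phi_{\mathfrak s}-\sum_{x_a\in\mathfrak l}\sigma(\operatorname{ad}x^a|_{\mathfrak s})\psi_{x_a}.$$
By Lemma 1 it commutes with $\psi(\mathfrak l)$, and its trilinear form vanishes on $\mathfrak s^3$. By (F1) it is zero. Hence
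$$D_{\mathfrak g}+\psi_v=D_v+D_{\mathfrak l}.$$

(1) The map $\theta$ is a cocycle because $\delta$ is a derivation and $p_{\mathfrak s}$ is $\mathfrak l$-equivariant. Since $D_v$ commutes with $\psi(\mathfrak l)$,
$$[j_x,D_v]=[J_x,D_v]=\psi_{\delta x}+\psi_{[x,v]}-\psi_{p_{\mathfrak l}\delta x}.$$
A nonzero $\psi_y$ cannot act by zero, since $B$ is nondegenerate. A primitive of $\theta$ may be replaced by its component of degree $(0,0)$. This proves the equivalence.

(2) For $x\in\mathfrak l$ we have $p_{\mathfrak s}\delta_vx=\theta(x)+[x,v]=0$. So $\delta_v$ preserves $\mathfrak l$, where it equals $p_{\mathfrak l}\delta$. Being skew, it also preserves $\mathfrak s$. The operator $D_v$ commutes with $j(\mathfrak l)$ and $\psi(\mathfrak l)$, so $[D_v,D_{\mathfrak l}]=0$. Therefore
$$D_v^2=D_{\mathfrak g}^2+2J_v+B(v,v)-D_{\mathfrak l}^2,$$
and Lemma 1 gives the formula.

(3) In the first case $\delta=\operatorname{ad}h$, and $v=p_{\mathfrak s}h$ works. In the second, $\delta$ is $t$ times the degree derivation, which preserves $\mathfrak l$. ∎

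When $\omega=0$ and both Kac–Peterson classes vanish, the choice $v=p_{\mathfrak s}h$ gives the operator of [SW].

For an example, let $\mathfrak k$ be a simple Lie algebra and take $\omega=0$. On the loop algebra $\mathfrak k[t^{\pm1}]$, $\delta$ is a nonzero multiple of the degree derivation. So the Kac–Peterson class is nonzero, yet $\theta=0$ for every $\mathfrak l$.

The obstruction can be nonzero. Take $(\mathfrak k\oplus\mathfrak k)[t^{\pm1}]$ with the form $B\oplus2B$, and let $\mathfrak l$ be the diagonal. The two multiples of the degree derivation differ, so $\theta\ne0$, while $\theta(\mathfrak l_0)=0$. Since $\mathfrak s_0$ has no $\mathfrak l_0$-invariants, $[\theta]\neq0$.

## 3. Contragredient superalgebras

Let $I$ be a finite set, $\tau\subset I$, and $(b_{ik})$ a symmetric matrix. Choose a finite-dimensional space $\mathfrak h$ with a nondegenerate symmetric form, and linearly independent $\alpha_i\in\mathfrak h^*$ with $(\alpha_i,\alpha_k)=b_{ik}$. Identify $\mathfrak h$ with $\mathfrak h^*$ and write $|\xi|^2=(\xi,\xi)$.

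Let $\mathfrak g$ be the contragredient Lie superalgebra with generators $e_i,f_i$, odd exactly for $i\in\tau$, and $[e_i,f_k]=\delta_{ik}\alpha_i$. Graded by height, it is a quadratic algebra with $\mathfrak g_0=\mathfrak h$. Write $\Delta^+$ for the positive roots and $Q_+=\sum\mathbb Z_{\ge0}\alpha_i$. Fix $\rho$ with $2(\rho,\alpha_i)=b_{ii}$.

From now on $\omega=0$. Formula (F2) gives $\kappa_{\mathfrak g}(\mathfrak h,\cdot)=0$ and $\kappa_{\mathfrak g}(e_i,f_k)=\frac12b_{ii}\delta_{ik}$. So the skew derivations $\delta$ and $\operatorname{ad}\rho$ agree on generators, and $\delta=\operatorname{ad}\rho$.

An *equal-rank subalgebra* is a subalgebra $\mathfrak l\supset\mathfrak h$ on which $B$ is nondegenerate. Let $\Delta(\mathfrak l)$ be its set of roots. Let $S=S(\mathfrak s)$ be the Fock module of $\mathrm{Cl}(\mathfrak s)$, whose vacuum $1$ is killed by $\psi_x$ for $\deg x>0$. The vacuum has weight $0$.

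Let $L$ be a highest weight $\mathfrak g$-module of highest weight $\Lambda$, and put
$$\lambda=\Lambda+\rho,\qquad V=V(\mathfrak l)=L\otimes S,\qquad D=D_0.$$
A *submodule* of $V$ is a $j(\mathfrak l)$-stable subspace. A vector in a subquotient is *singular* if it is killed by all $j_y$ with $\deg y>0$.

The weights of $V$ lie in $\Lambda-Q_+$ and have finite multiplicities. So every weight of a subquotient lies below a maximal weight, and vectors of maximal weight are singular.

A module of highest weight $\mu$ has *parameter* $\xi=\mu+\rho$. Let $L_{\mathfrak l}(\xi)$ be the simple highest weight module for the relations (1) with parameter $\xi$. If $\mathfrak l$ has a Weyl vector, meaning $\kappa_{\mathfrak l}(x,y)=B(\rho_{\mathfrak l},[x,y])$, then $x\mapsto j_x+B(\rho-\rho_{\mathfrak l},x)$ is an ordinary representation. In that case $L_{\mathfrak l}(\xi)$ is the simple $\mathfrak l$-module of highest weight $\xi-\rho_{\mathfrak l}$.

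**Proposition 2.** For every equal-rank $\mathfrak l$, the operator $D$ commutes with $j(\mathfrak l)$. Its square preserves every submodule, and acts on a highest weight subquotient with parameter $\xi$ by
$$|\lambda|^2-|\xi|^2.\tag{2}$$
The Dirac cohomology $\ker D/(\ker D\cap\operatorname{im}D)$ is nonzero.

*Proof.* Since $\rho\in\mathfrak l$, we have $\theta=0$. Theorem A gives
$$D^2=(\Omega_{\mathfrak g}+2u_\rho)-(j(\Omega_{\mathfrak l})+2j_\rho).$$
By Lemma 1 the two terms commute with $u(\mathfrak g)$ and $j(\mathfrak l)$ respectively. Evaluating them on highest weight vectors gives (2). The first term is a scalar on $V$, so $D^2$ preserves submodules.

The weight space $V_\Lambda$ is one-dimensional, and $D$ preserves weights and reverses Clifford parity. So $V_\Lambda$ lies in $\ker D$ and not in $\operatorname{im}D$. ∎

### The even part often has no Weyl vector

In the following cases the hypothesis of [SW, §3.5] fails for $\mathfrak l=\mathfrak g_{\bar0}$, while Proposition 2 applies.

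(a) Let $\mathfrak g$ be the untwisted affinization of $\mathfrak{sl}(m|n)$ with $m>n\ge1$, of $\mathfrak{osp}(m|2n)$ with $m\ge2$ and $n\geq1$, of $F(4)$, or of $G(3)$. Let $\beta$ be an isotropic root of the finite-dimensional algebra, viewed as a Cartan element. Then $x=\beta\otimes t$ and $y=\beta\otimes t^{-1}$ commute, so every coboundary vanishes on $(x,y)$. But (F2) gives
$$\kappa_{\mathfrak l}(x,y)=\tfrac12\sum_\gamma(\gamma,\beta)^2>0,$$
where $\gamma$ runs over the even roots of the finite-dimensional algebra and the form is normalized to be real on roots.

(b) Suppose $1,2\in\tau$, $b_{11},b_{22}>0$ and $b_{12}<0$. By (F2), a Weyl vector would satisfy $2(\rho_{\mathfrak l},\gamma)=|\gamma|^2$ for $\gamma=2\alpha_1,\,2\alpha_2,\,\alpha_1+\alpha_2$. This forces $|\alpha_1-\alpha_2|^2=0$, which is false.

## 4. The spectral theorem

From now on $(b_{ik})$ is real. Call $i$ *real* if $b_{ii}>0$, and *imaginary* otherwise. We assume:

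**(H1)** $b_{ik}\le0$ for $i\neq k$. For real $i$, the numbers $2b_{ik}/b_{ii}$ are integers, and they are even if $i\in\tau$.

**(H2)** $L=L(\Lambda)$ is simple. For real $i$, the number $2(\Lambda,\alpha_i)/b_{ii}$ is a nonnegative integer, and it is even if $i\in\tau$. For imaginary $i$, $(\Lambda,\alpha_i)>0$.

Condition (H1) says that $\mathfrak g$ is a Borcherds superalgebra of finite rank. If all $i$ are real, we get exactly the symmetrizable Kac–Moody superalgebras without isotropic simple roots, and (H2) says exactly that $L(\Lambda)$ is integrable [K1].

We use the following standard facts for real $i$ [K1; K2, Ch. 3].

- The roots proportional to $\alpha_i$ are $\pm\alpha_i$, together with $\pm2\alpha_i$ if $i\in\tau$. They have multiplicity one.
- Let $(E,H,F)$ be the $\mathfrak{sl}_2$-triple of $\alpha_i$, or of $2\alpha_i$ if $i\in\tau$. It acts locally finitely on $\mathfrak g$ and on $L$.
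- The element $n_i=\exp E\exp(-F)\exp E$ acts compatibly on $(\mathfrak g,B)$ and $L$, and induces the reflection $r_i$ on $\mathfrak h$.

Let $W$ be generated by these reflections. Put $\Phi=W\{\alpha_i:i\text{ real}\}$, $\Phi^+=\Phi\cap\Delta^+$, and
$$W^{\mathfrak l}=\{w\in W:\ w^{-1}(\Phi^+\cap\Delta(\mathfrak l))\subset\Phi^+\}.$$
Since $r_i$ permutes $\Phi^+\setminus\{\alpha_i\}$,
$$w\in W^{\mathfrak l},\quad w\alpha_i\notin\Delta(\mathfrak l)\quad\Longrightarrow\quad wr_i\in W^{\mathfrak l}.\tag{3}$$

Let $\mathcal P$ be the set of $\xi$ such that, for every $w\in W^{\mathfrak l}$:

- **(P1)** $\lambda-w^{-1}\xi\in Q_+$;
- **(P2)** $(w^{-1}\xi,\alpha_i)>0$ for each real $i$ with $w\alpha_i\in\Delta(\mathfrak l)$.

Define the *numerator* of a subquotient $M$ by $\mathcal N(M)=e^\rho R_{\mathfrak l}\operatorname{ch}M$, where
$$R_{\mathfrak l}=\prod_{\gamma\in\Delta^+\text{ even}}(1-e^{-\gamma})^{\dim\mathfrak l_\gamma}\prod_{\gamma\in\Delta^+\text{ odd}}(1+e^{-\gamma})^{-\dim\mathfrak l_\gamma}.$$

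**Theorem B.** Assume (H1) and (H2), and let $\mathfrak l$ be an equal-rank subalgebra. Suppose that
$$2\beta\in\Delta(\mathfrak l)\quad\text{for every odd }\beta\in\Phi.\tag{$*$}$$
Then:

1. $V$ is a direct sum of modules $L_{\mathfrak l}(\xi)$ with $\xi\in\mathcal P$.
2. For $\xi\in\mathcal P$, the multiplicity of $L_{\mathfrak l}(\xi)$ is the coefficient of $e^\xi$ in $\mathcal N(V)$.
3. (*Dirac inequality.*) Every constituent satisfies $|\lambda|^2-|\xi|^2\ge0$, and $D$ is diagonalizable with real eigenvalues.
4. (*Multiplet formula.*) The kernel is multiplicity free, and
$$\ker D=\ker D^2\cong\bigoplus_{w\in W^{\mathfrak l}}L_{\mathfrak l}(w\lambda).$$

Conversely, if $(*)$ fails, the eigenvalues of $D^2$ on $V$ are unbounded below.

## 5. Crossing a wall

This section does not assume $(*)$.

Call a subquotient $M$ of $V$ *extremal*, with highest weight $\mu$ and parameter $\mu+\rho$, if it has a nonzero singular vector $m$ of weight $\mu$ such that either

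- (i) $m$ generates $M$, or
- (ii) every singular vector of $M$ is a multiple of $m$.

In case (ii), every nonzero submodule contains $m$. In both cases the weights of $M$ lie in $\mu-Q_+$, we have $M_\mu=\mathbb Cm$, and $M$ is indecomposable. Simple subquotients are extremal.

**Lemma 3.** Let $i$ be real, $\alpha=\alpha_i$ and $r=r_i$.

(a) If $\alpha\in\Delta(\mathfrak l)$, then $n_i\mathfrak l=\mathfrak l$, and the parameter $\xi$ of any simple subquotient of $V$ satisfies $(\xi,\alpha)>0$.

(b) Suppose $\alpha\notin\Delta(\mathfrak l)$. If $i\in\tau$, suppose also that $2\alpha\in\Delta(\mathfrak l)$. Then the lattices of submodules of $V(\mathfrak l)$ and $V(n_i\mathfrak l)$ are isomorphic. The isomorphism takes an extremal subquotient with parameter $\xi$ and numerator $\mathcal N$ to an extremal subquotient with parameter $r\xi$ and numerator $r\mathcal N$.

*Proof.* Let $\mathfrak s'$ be the sum of the root spaces of $\mathfrak s$ for roots not proportional to $\alpha$. Suppose $E,F\in\mathfrak l$. Then they preserve the positive and negative parts of $\mathfrak s'$. Their quadratic Clifford operators kill the vacuum of $S(\mathfrak s')$, since this space has no nonzero weight proportional to $\alpha$. So they act on $S(\mathfrak s')$ by derivations extending the adjoint action. Hence
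$$Y=L\otimes S(\mathfrak s')$$
is a locally finite $\mathfrak{sl}_2$-module. Denote its operators by $E_Y,H_Y,F_Y$.

(a) Here $E,F\in\mathfrak l$, so $n_i\mathfrak l=\mathfrak l$. Also $\mathfrak s=\mathfrak s'$, so $V=Y$. Thus each highest weight $\mu$ satisfies $(\mu,\alpha)\ge0$, and $(\mu+\rho,\alpha)>0$.

(b) Let $S^r$ be the Fock module whose vacuum $1^r$ is killed by $\psi(\mathfrak s_\gamma)$ for $\gamma\in r\Delta^+$. It is smooth, so the same series $j_y$ act on $V^r=L\otimes S^r$. Let $\nu$ be the weight of $1^r$.

The element $n_i$ induces a linear isomorphism $V^r\to V(n_i\mathfrak l)$ matching the vacua. It intertwines $j_y$ with $j_{n_iy}$ up to additive constants. Indeed, their Clifford parts have the same brackets with all the $\psi$'s, and the vacuum is unique up to a scalar. So this isomorphism preserves submodules. It takes weight $\mu'$ to $r(\mu'-\nu)$, and takes vectors singular for $r\Delta^+$ to singular vectors.

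Since $r\rho=\rho-\alpha$, it suffices to find an isomorphism between the submodule lattices of $V$ and $V^r$ with the following property. If $M$ is extremal of highest weight $\mu$, then the corresponding $M^r$ is extremal for $r\Delta^+$ of highest weight $\mu+\nu+\alpha$, and
$$R^r_{\mathfrak l}\operatorname{ch}M^r=e^{\nu+\alpha}R_{\mathfrak l}\operatorname{ch}M.\tag{4}$$
Here $R_{\mathfrak l}^r$ is the product defining $R_{\mathfrak l}$, taken over $r\Delta^+$.

If $i\notin\tau$, then $S^r=S$, with $1^r=\psi_{f_i}1$ and $\nu=-\alpha$. The two positive systems contain the same roots of $\mathfrak l$, so the identity map works.

Now let $i\in\tau$. Then $E,F\in\mathfrak l$ and $\mathfrak s=\mathbb Ce_i\oplus\mathbb Cf_i\oplus\mathfrak s'$.

*Step 1: localization.* Put $z=\psi_{f_i}$, so that $\psi_{e_i}=2\partial_z$. As graded tensor products,
$$V=\mathbb C[z]\otimes Y\ \subset\ \widetilde V=\mathbb C[z,z^{-1}]\otimes Y.$$
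The module $\widetilde V$ is smooth, so the $j_y$ act on it and satisfy (1). Moreover $\widetilde V/V=V^r$, with $1^r=z^{-1}$ and $\nu=\alpha$.

By weight considerations, there are constants $a,b$ with
$$\mathsf e:=j_E=a\partial_z^2+E_Y,\qquad\mathsf f:=j_F=bz^2+F_Y.$$
Their bracket is $\mathsf h=ab(4z\partial_z+2)+H_Y$. By (1) it differs by a constant from $j_H=-z\partial_z+H_Y$. Thus $4ab=-1$ and
$$\mathsf h=-z\partial_z-\tfrac12+H_Y.$$
So $(\mathsf e,\mathsf h,\mathsf f)$ is an $\mathfrak{sl}_2$-triple, and all eigenvalues of $\mathsf h$ lie in $\frac12+\mathbb Z$.

The operator $F_Y$ is locally nilpotent and commutes with $z$. Hence $\mathsf f$ is invertible on $\widetilde V$ and locally nilpotent on $V^r$. The operator $\mathsf e$ is locally nilpotent on $V$.

*Step 2: $\mathfrak{sl}_2$-submodules.* A weight module for $\mathfrak{sl}_2$ with no integral weights and with $\mathsf e$ locally nilpotent is a direct sum of simple Verma modules. Put $K=\ker\mathsf e|_V$. Then
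$$V=\bigoplus_{k\ge0}\mathsf f^kK,\qquad\widetilde V=\bigoplus_{k\in\mathbb Z}\mathsf f^kK,\qquad V^r=\bigoplus_{k<0}\mathsf f^kK.$$
For a $j(\mathfrak h)$-stable subspace $K_1\subset K$, put
$$\widetilde N=\bigoplus_{k\in\mathbb Z}\mathsf f^kK_1,\qquad N=\widetilde N\cap V,\qquad N^r=(\widetilde N+V)/V.$$
The spaces $N$ are exactly the subspaces of $V$ stable under $\mathsf e$, $\mathsf f$ and $j(\mathfrak h)$.

The spaces $N^r$ are exactly the subspaces of $V^r$ stable under these operators. To see this, apply the same fact with $\mathsf e$ and $\mathsf f$ exchanged. We have $\ker\mathsf f|_{V^r}=\mathsf f^{-1}K$. For $m\in K$ of $\mathsf h$-weight $c$,
$$\mathsf e\,\mathsf f^km=k(c-k+1)\mathsf f^{k-1}m,$$
and the coefficient is nonzero for every integer $k\ne0$.

*Step 3: stability under $\mathfrak l$.* If $\widetilde N$ is $j(\mathfrak l)$-stable, so are $N$ and $N^r$. For the converses, Step 2 gives two descriptions:
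$$\widetilde N=\{q\in\widetilde V:\mathsf f^kq\in N\text{ for all }k\gg0\}=\{q\in\widetilde V:\mathsf f^kq\in\widetilde N+V\text{ for all }k\in\mathbb Z\}.$$
For every $k\in\mathbb Z$ and $y\in\mathfrak l$,
$$\mathsf f^kj_y=\sum_{n\ge0}\binom kn(\operatorname{ad}\mathsf f)^n(j_y)\,\mathsf f^{k-n}.$$
The operators $(\operatorname{ad}\mathsf f)^n(j_y)$ lie in $j(\mathfrak l)+\mathbb C$ and vanish for large $n$. By the first description, stability of $N$ implies stability of $\widetilde N$. By the second, so does stability of $N^r$. Thus $N\mapsto N^r$ is an isomorphism of submodule lattices.

*Step 4: extremal subquotients.* Let $M$ be extremal, with vector $m$ of weight $\mu$, and put $\overline K=\ker\mathsf e|_M$. Then
$$M=\bigoplus_{k\ge0}\mathsf f^k\overline K,\qquad M^r=\bigoplus_{k<0}\mathsf f^k\overline K.$$
Consequently
$$(1-e^{2\alpha})\operatorname{ch}M^r=e^{2\alpha}\operatorname{ch}\overline K=e^{2\alpha}(1-e^{-2\alpha})\operatorname{ch}M.$$
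The other factors of $R_{\mathfrak l}$ and $R^r_{\mathfrak l}$ agree, so (4) holds.

Every positive root of $\mathfrak l$ other than $2\alpha$ involves a simple root other than $\alpha$. It follows that any vector of $\overline K$ with weight in $\mu+\mathbb Z\alpha$ is a multiple of $m$. In case (i) this holds because, by PBW, the weight spaces on this line are spanned by the $\mathsf f^km$. In case (ii) it holds because such a vector is singular.

Hence the weights of $M^r$ on this line are $\mu+2\alpha,\mu+4\alpha,\dots$, and $m'=\mathsf f^{-1}m$ spans the weight space of $\mu'=\mu+2\alpha$.

Suppose $\mu'+\eta$ is a weight of $M^r$ with $\eta\in rQ_+$. The coefficients of $\eta$ at simple roots other than $\alpha$ are nonnegative. They are also nonpositive, because the weights of $\overline K$ lie in $\mu-Q_+$. So $\eta\in\mathbb Z_{\le0}\alpha$, which forces $\eta=0$. Thus $\mu'$ is a maximal weight for $r\Delta^+$, and $m'$ is singular for $r\Delta^+$.

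By Step 2, a submodule of $M$ contains $m$ exactly when the corresponding submodule of $M^r$ contains $m'$. In case (i), $m'$ therefore generates $M^r$. In case (ii), $m'$ lies in every nonzero submodule of $M^r$. Any weight vector singular for $r\Delta^+$ then has weight in $\mu'+rQ_+$, so it is a multiple of $m'$. In both cases $M^r$ is extremal of highest weight $\mu+2\alpha$. ∎

## 6. Two inequalities

**Lemma 4.**

(a) If $\xi\in\mathcal P$, then $|\lambda|^2-|\xi|^2\ge0$. Equality implies $\xi\in W^{\mathfrak l}\lambda$.

(b) Let $\xi_1\ne\xi_2$ lie in $\mathcal P$, and suppose $w^{-1}(\xi_1-\xi_2)\in Q_+$ for all $w\in W^{\mathfrak l}$. Then $|\xi_1|^2-|\xi_2|^2>0$.

*Proof.* If $i$ is imaginary, then $b_{ki}\le0$ for all $k$. So if $\gamma\in Q_+$ has such an $i$ in its support,
$$(2\lambda-\gamma,\alpha_i)=2(\Lambda,\alpha_i)-(\gamma-\alpha_i,\alpha_i)>0.\tag{5}$$

(a) Choose $w\in W^{\mathfrak l}$ minimizing the height of $\gamma=\lambda-w^{-1}\xi\in Q_+$. For each real $i$ we have $(w^{-1}\xi,\alpha_i)\ge0$. This follows from (P2) if $w\alpha_i\in\Delta(\mathfrak l)$, and from (3) and minimality otherwise. Since $(\lambda,\alpha_i)>0$, we get $(2\lambda-\gamma,\alpha_i)>0$. Together with (5), this shows that
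$$|\lambda|^2-|\xi|^2=(2\lambda-\gamma,\gamma)$$
is positive unless $\gamma=0$.

(b) For $w\in W^{\mathfrak l}$ write
$$\zeta=w^{-1}(\xi_1+\xi_2)=2\lambda-\gamma,\qquad\eta=w^{-1}(\xi_1-\xi_2).$$
Then $\gamma$, $\eta$ and $\gamma-\eta=2(\lambda-w^{-1}\xi_1)$ lie in $Q_+$. We must show $(\zeta,\eta)>0$. Choose $w$ minimizing $(\operatorname{ht}\gamma,\operatorname{ht}\eta)$ lexicographically.

As in (a), $(\zeta,\alpha_i)\ge0$ for real $i$. If equality holds, then $w\alpha_i\notin\Delta(\mathfrak l)$ by (P2). In that case $wr_i\in W^{\mathfrak l}$ gives the same $\gamma$, so minimality implies $(\eta,\alpha_i)\le0$. For imaginary $i$ in the support of $\eta$, (5) gives $(\zeta,\alpha_i)>0$. Hence $(\zeta,\eta)\ge0$.

Suppose $(\zeta,\eta)=0$. Then $\eta$ is supported on real indices with $(\zeta,\alpha_i)=0$. So $(\eta,\alpha_k)\le0$ for $k$ in its support. The same holds outside the support by (H1). Therefore
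$$(\zeta,\eta)=2(\lambda,\eta)-(\gamma,\eta)\ge2(\lambda,\eta)>0,$$
a contradiction. ∎

## 7. Proof of Theorem B

Assume $(*)$. Let $w=r_{i_1}\cdots r_{i_p}\in W^{\mathfrak l}$ be a reduced expression. The roots $r_{i_1}\cdots r_{i_{k-1}}\alpha_{i_k}$ lie in $\Phi^+$ and are made negative by $w^{-1}$. So none lies in $\Delta(\mathfrak l)$. Condition $(*)$ is preserved by each $n_i$.

We can therefore apply Lemma 3(b) $p$ times. This gives an equal-rank subalgebra $\mathfrak l_w$ with $\Delta(\mathfrak l_w)=w^{-1}\Delta(\mathfrak l)$, and a lattice isomorphism
$$T_w:\{\text{submodules of }V(\mathfrak l)\}\longrightarrow\{\text{submodules of }V(\mathfrak l_w)\}.$$
It preserves extremal subquotients and acts by $w^{-1}$ on their parameters and numerators.

The weights of $V(\mathfrak l_w)$ lie in $\Lambda-Q_+$, and Lemma 3(a) applies to $\mathfrak l_w$. These two facts give (P1) and (P2). So the parameter of every simple subquotient of $V$ lies in $\mathcal P$.

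**Every extremal subquotient is simple.** Suppose $M$ is extremal with parameter $\xi_1$ and is not simple. Its highest weight space is one-dimensional, so it has a simple subquotient with parameter $\xi_2\ne\xi_1$, as well as one with parameter $\xi_1$. Applying $T_w$ shows that $w^{-1}(\xi_1-\xi_2)\in Q_+$ for all $w\in W^{\mathfrak l}$. Lemma 4(b) gives $|\xi_1|^2\neq|\xi_2|^2$.

On the other hand, the generalized eigenspaces of $D^2$ on $M$ are submodules, and $M$ is indecomposable. By (2), $|\xi_1|^2=|\xi_2|^2$. This is a contradiction.

**Part 1.** Let $M\ne0$ be a submodule of $V$. Choose a nonzero $m\in M$ of weight $\mu$ with $\operatorname{ht}(\Lambda-\mu)$ minimal. It is singular, so it generates an extremal, hence simple, submodule $N$. Choose a submodule $N'\subset M$ maximal subject to $N\cap N'=0$.

Every nonzero submodule of $M/N'$ contains $N$. Each nonzero singular weight vector of $M/N'$ generates a simple submodule, which must be $N$. So it is a multiple of $m$. Thus $M/N'$ is extremal of type (ii), hence simple, and $M=N\oplus N'$.

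Start with $M=V$ and repeat with $N'$. The weight spaces with $\operatorname{ht}(\Lambda-\mu)$ below any given bound span a finite-dimensional space, so this process exhausts $V$.

**Part 2.** Let $L_{\mathfrak l}(\xi_1)$ be a constituent, and write its numerator as $\sum a_\xi e^\xi$. By Lemma 1, $j(\Omega_{\mathfrak l})+2j_\rho$ is a central Casimir operator on all highest weight modules for the relations (1). The Verma module with parameter $\xi$ has character $e^{\xi-\rho}/R_{\mathfrak l}$.

The usual triangular expansion in Verma characters [K2, §9.8] uses only these two facts. It shows that $a_{\xi_1}=1$, and that $a_\xi\ne0$ implies $|\xi|^2=|\xi_1|^2$. Applying $T_w$ shows that $a_\xi\neq0$ also implies $w^{-1}(\xi_1-\xi)\in Q_+$ for all $w\in W^{\mathfrak l}$. By Lemma 4(b), $\xi_1$ is the only element of $\mathcal P$ in this numerator. Summing over the constituents proves the claim.

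**Parts 3 and 4.** By Part 1, formula (2) and Lemma 4(a), $D^2$ is diagonalizable with nonnegative eigenvalues. Its kernel is the sum of the constituents with parameters in $W^{\mathfrak l}\lambda$.

Via $T_w$, the multiplicity of the parameter $w\lambda$ in $V(\mathfrak l)$ equals that of $\lambda$ in $V(\mathfrak l_w)$. The latter is $1$, because $\Lambda$ is the top weight and has multiplicity one. The weights $w\lambda$ are distinct, since $(\lambda,\alpha_i)>0$ for all real $i$. This determines $\ker D^2$.

The operator $D$ commutes with $j(\mathfrak l)$, so it acts by a scalar on each of these pairwise nonisomorphic simple summands. The scalar has square zero, so $\ker D=\ker D^2$. On an eigenspace where $D^2=c>0$, the operator $D$ is diagonalizable with eigenvalues $\pm\sqrt c$.

**The converse.** Call an odd $\beta\in\Phi^+$ *bad* for $\mathfrak l$ if $2\beta\notin\Delta(\mathfrak l)$. Then also $\beta\notin\Delta(\mathfrak l)$, since $[\mathfrak g_\beta,\mathfrak g_\beta]=\mathfrak g_{2\beta}$. If $(*)$ fails, let $\beta$ be a bad root of least height. We show, by induction on this height, that the numbers (2) attached to simple subquotients are unbounded below. Each of them is an eigenvalue of $D^2$ on a weight space of $V$.

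Suppose $\beta=\alpha_i$ is simple, and let $v_\Lambda$ be a highest weight vector of $L$. Then $\mathfrak l$ has no root proportional to $\beta$. So the nonzero vectors $v_\Lambda\otimes\psi_{f_i}^k1$ are singular, with parameters $\lambda-k\beta$. We have $|\lambda|^2-|\lambda-k\beta|^2\to-\infty$.

Otherwise choose a real $i$ with $(\beta,\alpha_i)>0$, so that $r_i\beta\in\Phi^+$ has smaller height. By minimality, $\alpha_i$ is not bad. Also $\alpha_i\notin\Delta(\mathfrak l)$, since otherwise $n_i\mathfrak l=\mathfrak l$ and $r_i\beta$ would be bad. So Lemma 3(b) applies, and $V(\mathfrak l)$ and $V(n_i\mathfrak l)$ give the same numbers (2). The root $r_i\beta$ is bad for $n_i\mathfrak l$, and induction finishes the proof. ∎

## 8. The even part

**Corollary C.** Assume (H1) and (H2), and let $\mathfrak l=\mathfrak g_{\bar0}$. Let $W_\tau$ be generated by the $r_i$ with $i\in\tau$ real. Then $L(\Lambda)\otimes S$ is completely reducible, $D^2$ has nonnegative spectrum, and
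$$\ker D\cong\bigoplus_{w\in W_\tau}L_{\mathfrak g_{\bar0}}\bigl(w(\Lambda+\rho)\bigr).$$

*Proof.* Condition $(*)$ holds because $2\beta$ is even. A reduced word $r_{i_1}\cdots r_{i_p}$ lies in $W^{\mathfrak l}$ exactly when all the roots $r_{i_1}\cdots r_{i_{k-1}}\alpha_{i_k}$ are odd. Since $W$ preserves parity, this means that every $i_k$ lies in $\tau$. So $W^{\mathfrak l}=W_\tau$. ∎

For the affine superalgebras of [K1], the number of summands is as follows.

| $\mathfrak g$ | Summands of $\ker D$ |
|---|---|
| $B^{(1)}(0,n)=\widehat{\mathfrak{osp}}(1\vert 2n)$ | 2 (the case of [SW]) |
| $A^{(2)}(0,2n-1)$ and $A^{(4)}(0,2n)$ | 2 |
| $C^{(2)}(n+1)$, $n\ge2$ | 4 |
| $C^{(2)}(2)$ | infinitely many |

If all indices are real, we may take $\Lambda=0$. Then $D=0$, because $u$ acts trivially and $\phi_{\mathfrak s}=0$. So the oscillator module itself decomposes as $S\cong\bigoplus_{w\in W_\tau}L_{\mathfrak g_{\bar0}}(w\rho)$. For $\widehat{\mathfrak{osp}}(1|2n)$ this is the classical two-term decomposition that [SW] use as an input.
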